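\documentclass[aps,prl,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\renewcommand{\H}{\hat{\mathcal{H}}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\hc}{\text{H.c.}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Proof of Confinement in a 1+1D $\mathbb{Z}_2$ Lattice Gauge Theory at All Temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Whether dynamical charges stay bound in a hot and dense medium is a basic question of gauge theory.
For the one-dimensional $\mathbb{Z}_2$ lattice gauge theory at finite filling, simulations indicate a thermal crossover and mesons that survive at every finite temperature.
Here we prove quantitative versions of both statements for any nonzero electric field $h$.
Below the saturation chemical potential, the gauge-invariant Green's function decays exponentially at a rate bounded away from zero uniformly in temperature, including $T=0$, and no spectral gap is assumed.
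A complementary lower bound establishes the crossover and brackets its temperature.
We further show that the length of a string is distributed exactly as the sum of a geometric variable, fixed by the pressure, and an independent quantum variable whose factorial tail is bounded uniformly in temperature.
Consequently, the string tension seen in snapshot histograms is exactly $2h$ at every finite temperature and filling.
Finally, we bound the size of a meson released into a thermal gas for all times.
\end{abstract}

\maketitle

\textbf{\textit{Introduction.---}}
Lattice gauge theories (LGTs) give a nonperturbative meaning to confinement \cite{Wilson}.
For static charges the criterion is a linearly growing potential.
At finite temperature and with a finite density of dynamical charges, the problem is harder, since the medium can screen this potential and thermal fluctuations destroy correlations even among free particles.

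The $1+1$D $\mathbb{Z}_2$ LGT is a minimal setting for this problem, and quantum simulators have realized its building blocks and its dynamics \cite{Schweizer,Mildenberger}.
Borla \textit{et al.}\ found that a nonzero electric field binds the partons into mesons in the ground state and makes their Green's function decay exponentially \cite{Borla}.
Kebri\v{c} \textit{et al.}\ explained this decay by a broken translation symmetry in the basis of string lengths \cite{Kebric2021}, without a bound on the rate.
Kebri\v{c}, Halimeh, Schollw\"ock, and Grusdt then studied finite temperature \cite{KHSG}.
From matrix product states on 36 sites and exact diagonalization on 12 sites, with the field equal to zero or to the hopping, they inferred a smooth crossover and argued that mesons persist at any finite temperature.
Later work includes thermal sampling on longer chains \cite{Chen}, a ground-state mean-field theory \cite{MF}, and string histograms beyond one dimension \cite{Dipolar}.
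A dilute-gas thermodynamics of mesons is available for the related Ising chain \cite{Birnkammer}.
To our knowledge, the existing results at finite field, filling, and temperature are numerical or approximate.

In this work we treat three of the probes of Ref.~\cite{KHSG} rigorously and without a small parameter.
We bound the Green's function from both sides, derive an exact decomposition of the string and anti-string length distributions, and control the meson size after a quench.
The results hold in the thermodynamic limit or uniformly in the system size.
Complete proofs are given in the Supplemental Material (SM).

\textbf{\textit{Model.---}}
Hard-core bosons occupy the sites $j=1,\dots,L$ of an open chain that begins and ends with a link.
The Hamiltonian is \cite{Prosko,Borla,KHSG}
\begin{equation}
\H=-t\sum_{j=1}^{L-1}\big(\hat a_j^\dagger\hat\tau^z_{j,j+1}\hat a_{j+1}+\hc\big)
-h\sum_{j=0}^{L}\hat\tau^x_{j,j+1}-\mu\sum_{j=1}^L\hat n_j ,
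\label{eq:H}
\end{equation}
with $t,h>0$, and we impose the Gauss law $\hat\tau^x_{j-1,j}\hat\tau^x_{j,j+1}=(-1)^{\hat n_j}$.
Between two consecutive partons the electric field has a constant value $s$.
Such a segment is a string for $s=-$ and an anti-string for $s=+$.
Its length $\ell\ge1$ is the distance between the two partons.

We consider the Gibbs state at temperature $T=1/\beta$, with filling $n$ and pressure $p=\lim_{L\to\infty}(T/L)\ln\Tr e^{-\beta\H}$.
Statements at $T=0$ refer to the limit $T\to0$.
At $h=0$ the partons map to free fermions with dispersion $\varepsilon_k=-2t\cos k-\mu$.
Their pressure and nearest-neighbor Green's function, at the same $\mu$ and $T$, are
\begin{equation}
p_0(t)=T\int_0^\pi\frac{dk}{\pi}\ln\big(1+e^{-\beta\varepsilon_k}\big),\qquad
\gamma=\frac12\,\partial_tp_0=\int_0^\pi\frac{dk}{\pi}\,\frac{\cos k}{e^{\beta\varepsilon_k}+1}.
\end{equation}
We have $\gamma>0$ for $T>0$.
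At $T=0$ and $|\mu|<2t$, $\gamma=(\sin k_F)/\pi$ with $\mu=-2t\cos k_F$.

It is convenient to define $u$ and $\mu_c$ by
\begin{equation}
\sinh u=\frac{h}{2t},\qquad \mu_c=2t\cosh u=\sqrt{4t^2+h^2}.
\end{equation}
For $\mu>\mu_c$ the ground state is saturated, $n=1$ (SM).
Our explicit estimates rest on the inequality
\begin{equation}
p\ \ge\ p_0(t\cosh u),
\label{eq:p}
\end{equation}
which we prove for all $\mu$ and $T$.
Switching on the field thus lowers the free energy at least as much as raising the hopping to $\sqrt{t^2+h^2/4}$.

\textbf{\textit{Green's function.---}}
The first probe is the gauge-invariant correlator
\begin{equation}
\G(r)=\Big\langle \hat a_x^\dagger\Big(\prod_{x\le j<x+r}\hat\tau^z_{j,j+1}\Big)\hat a_{x+r}\Big\rangle .
\label{eq:G}
\end{equation}
For free partons with $|\mu|<2t$ it is the transverse correlator of the XX chain, whose correlation length $\xi_0$ is given by \cite{XX}
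\begin{equation}
\frac1{\xi_0}=-\int_0^\pi\frac{dk}{\pi}\ln\Big|\tanh\frac{\beta\varepsilon_k}{2}\Big| .
\label{eq:xi0}
\end{equation}
This length is finite at $T>0$ and diverges as $T\to0$.
The signature of confinement is therefore a correlation length that remains bounded on cooling.

\begin{theorem}
For all $\mu$, $T\ge0$, $L$, and $1\le x<x+r\le L$,
\begin{equation}
0\le\G(r)\le e^{6+3|\mu|/t}\,e^{-\kappa r},\qquad
\kappa=\frac1h\int_0^{\min(u,\beta h)}\!dv\,\big[p-p_0(t\cosh v)\big].
\label{eq:upper}
\end{equation}
For $T\le2t$,
\begin{equation}
\kappa\ \ge\ \gamma\,(u\coth u-1).
\label{eq:kappa}
\end{equation}
For every $\mu<\mu_c$ there is a $\kappa_*>0$, depending only on $t,h,\mu$, that can replace $\kappa$ in the bound on $\G$ at all $T\ge0$.
\end{theorem}

For $h\ll t$ the right-hand side of Eq.~\eqref{eq:kappa} behaves as $\gamma h^2/12t^2$.
An arbitrarily weak field thus confines, also in a gapless ground state.

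The proof builds on the complex rotations of McBryan and Spencer \cite{McBryan} and of Koma and Tasaki \cite{KomaTasaki}.
Their rotation is generated by a conserved charge and varies in space.
It gives a rate that vanishes as $T\to0$, and Koma's ground-state version assumes a gap \cite{Koma}.
We instead rotate with the electric flux along the Wilson line, and let the angle vary in imaginary time.
For a finite time, this removes the field on the line at the price of a larger hopping.
Equation~\eqref{eq:p} shows that the exchange costs a free energy proportional to $r$.

The next result shows that heating removes the difference between the two correlation lengths.

\begin{theorem}
Let $|\mu|<2t$ and $T>0$, and let $1/\xi_h$ be any limit point of $-r^{-1}\ln\G(r)$ as $r\to\infty$ in the infinite chain. Then
\begin{equation}
\kappa\ \le\ \frac1{\xi_h}\ \le\ \frac1{\xi_0}+\beta\,[p-p_0(t)]\ \le\ \frac1{\xi_0}+\beta h .
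\label{eq:two}
\end{equation}
Moreover, $\xi_h/\xi_0\to0$ as $T\to0$ and $\xi_h/\xi_0\to1$ as $T\to\infty$.
\end{theorem}

Since the pressure is analytic at $T>0$ \cite{Araki}, no thermodynamic transition separates these limits.
Reference~\cite{KHSG} located the crossover by the condition $\xi_h=\xi_0/2$ at comparable fillings.
We apply the same condition at equal $\mu$.
Equation~\eqref{eq:two} then gives $\xi_h<\xi_0/2$ for $T<T_-$ and $\xi_h>\xi_0/2$ for $T>T_+$, where, as $h/t\to0$,
\begin{equation}
T_-=[1+o(1)]\,\frac{h^2\sin^2k_F}{6\pi^2t},\qquad
T_+=[1+o(1)]\,\sqrt{\frac{4ht\sin k_F}{\pi}} .
\label{eq:Tpm}
\end{equation}

\textbf{\textit{String-length distributions.---}}
Length histograms were proposed in Ref.~\cite{KHSG} as a probe that needs only density snapshots.
Let $P_s(\ell)$ be the normalized histogram of segments of type $s$ in the thermodynamic limit, and define
\begin{equation}
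\sigma_\pm=p\mp h,\qquad q_\pm=e^{-\beta\sigma_\pm}.
\end{equation}

\begin{theorem}
For every $\mu$, $0<T<\infty$, and $s=\pm$, we have $\sigma_s>0$.
There is a probability distribution $Q_s$ on $\{0,1,2,\dots\}$ such that, for all $\ell\ge1$,
\begin{equation}
P_s(\ell)=(1-q_s)\sum_{d=0}^{\ell-1}Q_s(d)\,q_s^{\,\ell-1-d},
\label{eq:conv}
\end{equation}
and, for all $d\ge0$,
\begin{equation}
\sum_{d'\ge d}Q_s(d')\ \le\ \frac{1}{(d!)^2}\Big(\frac{2t}{\sigma_s}\Big)^{2d}.
\label{eq:tail}
\end{equation}
In addition, for all $\ell\ge1$,
\begin{equation}
0\ \le\ P_s(\ell+1)-q_sP_s(\ell)\ \le\ \frac{(2\beta t)^{2\ell}}{(2\ell)!}.
\label{eq:rec}
\end{equation}
\end{theorem}

Equation~\eqref{eq:conv} writes the length as a geometric variable plus an independent variable $d$.
The world-line picture explains the two parts.
The first is the smallest length that the segment reaches in imaginary time, and $d$ is the excess at the moment of the snapshot.
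Since $\sigma_-=\sigma_++2h>2h$, the tail \eqref{eq:tail} for strings is at most $(t/h)^{2d}/(d!)^2$, whatever the temperature and filling.

By Eqs.~\eqref{eq:conv} and \eqref{eq:tail}, $P_s(\ell)e^{\beta\sigma_s\ell}$ increases to a finite limit $A_s>0$, and it converges faster than any exponential.
Therefore
\begin{equation}
T\ln\frac{P_+(\ell)}{P_-(\ell)}=2h\,\ell+T\ln\frac{A_+}{A_-}+o(1),\qquad \ell\to\infty .
\label{eq:tension}
\end{equation}
The slope is the bare string tension.
Neither hopping, nor filling, nor temperature renormalizes it.
The two tails also determine the state of a sample, because $q_+/q_-=e^{2\beta h}$ gives the temperature and $q_+q_-=e^{-2\beta p}$ gives the pressure.
At low temperature the asymptotic regime may begin only at large $\ell$.
At $T\ge2t$, however, the remainder in Eq.~\eqref{eq:rec} is at most $1/720$ already for $\ell=3$.

A decay rate set by the pressure is familiar from Takahashi's classical gas \cite{Takahashi} and from the thermal emptiness formation probability of integrable chains \cite{EFP}.
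Rigorous bounds on the latter, with unspecified constants, are given in Ref.~\cite{Crawford}.
What Theorem~3 adds is an identity valid at every length in the interacting quantum gauge theory, with a quantum part that stays controlled down to $T=0$.

For the mean lengths $\av{\ell}_\pm$ we obtain
\begin{equation}
\av{\ell}_-\ \le\ 1+\frac{T+7t}{2h},\qquad
\av{\ell}_+-\av{\ell}_-\ \ge\ \frac{2\gamma}{n}\tanh\frac u2\ >\ 0 .
\label{eq:means}
\end{equation}
The meson size is thus bounded independently of the density, and strings are strictly shorter on average than anti-strings at every finite temperature.
Equations~\eqref{eq:tension} and \eqref{eq:means} prove and quantify the persistence of mesons proposed in Ref.~\cite{KHSG}.

\textbf{\textit{Quench dynamics.---}}
We finally consider the protocol of Ref.~\cite{KHSG}.
Fix $\tau^x_{0,1}=+1$, the parton number, and the index of one meson counted from the left.
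Pin this meson to the sites $x,x+1$, prepare the chains on its two sides in independent thermal states, and evolve with $\H$.
Let $w_x$ be the thermal weight of the pinning position, that is, the product of the two partition functions normalized to $\sum_xw_x=1$.

\begin{theorem}
For every $L$ and at every time, the mean length $\bar\ell$ of the released meson satisfies
\begin{equation}
2h(\bar\ell-1)\ \le\ 4t+T\ln\big(e\bar\ell/w_x\big).
\label{eq:quench}
\end{equation}
If $x$ is drawn with probability $w_x$, the same bound holds with $w_x$ replaced by $1$, and hence $\bar\ell\le2+4t/h+(T/h)\ln(T/h)$.
\end{theorem}

The last bound depends neither on time nor on the size or density of the surrounding gas.
The meson therefore keeps a finite mean size however many collisions it undergoes.

\textbf{\textit{Summary and outlook.---}}
We have proved that any nonzero electric field confines the partons of the $1+1$D $\mathbb{Z}_2$ LGT in three precise senses.
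Below saturation, their correlation length is bounded uniformly in temperature.
The length histograms display the string tension $2h$ at every finite temperature.
A released meson keeps a bounded mean size for all times.
We have also shown that the correlation length crosses over to that of free partons on heating.

The numerical constants in our bounds are not optimized.
The window \eqref{eq:Tpm} leaves the weak-field scaling of the crossover temperature open, and we have not treated Friedel oscillations.
The proof of Theorem~3 mainly uses that partons keep their order and that the electric energy is linear in length.
This suggests extensions to $\mathbb{Z}_N$ chains with conserved hard-core matter.

\clearpage
\begin{center}
\textbf{\large Supplemental Material: Proof of Confinement in a 1+1D $\mathbb{Z}_2$ Lattice Gauge Theory at All Temperatures}
\end{center}
\setcounter{equation}{0}
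\renewcommand{\theequation}{S\arabic{equation}}

\section{Spin representation and thermodynamic limit}

We drop operator hats and write $Z_j=\tau^x_{j,j+1}$ and $X_j=\tau^z_{j,j+1}$ for link $j=0,\dots,L$.
Eliminating the matter with the Gauss law gives \cite{Borla}
\begin{equation}
H=-tK-hM-\mu N,\qquad K=\sum_{j=1}^{L-1}k_j,\quad M=\sum_{j=0}^LZ_j,\quad N=\sum_{j=1}^Ln_j,
\end{equation}
where $k_j=X_j(1-Z_{j-1}Z_{j+1})/2$ and $n_j=(1-Z_{j-1}Z_j)/2$.
A basis state can also be labeled by $Z_0$ and the occupations.
If $b_j$ are hard-core bosons that change the occupations at fixed $Z_0$, then $k_j=b_j^\dagger b_{j+1}+\hc$
The operator in Eq.~\eqref{eq:G} is
\begin{equation}
O=X_x\cdots X_{x+r-1}\,(1-n_x)\,n_{x+r}=b_x^\dagger b_{x+r},\qquad \|O\|\le1 .
\end{equation}
The conserved link $Z_0$ may be fixed or summed over, unless stated otherwise.
We use four standard facts.

\textit{World lines.}
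By the Dyson expansion in $tK$, a matrix element of $e^{-\beta H}$ in the $Z$ basis is a sum over paths with positive weights $t^{\#\text{hops}}\exp\int_0^\beta(hM+\mu N)\,dy$.
In particular, $\G\ge0$.

\textit{H\"older's inequality.}
The Schatten norms obey $\|\prod_iA_i\|_a\le\prod_i\|A_i\|_{a_i}$ when $1/a=\sum_i1/a_i$.
For Hermitian $A$, $\|e^{-yA}\|_{\beta/y}=(\Tr e^{-\beta A})^{y/\beta}$.

\textit{Cutting.}
Separating link $j-1$ from link $j$ removes at most the terms $k_{j-1}$, $k_j$, and $n_j$.
It therefore changes $T\ln\Tr e^{-\beta H}$ by at most $c=2t+|\mu|$.
Let $\Phi_m$ be this quantity for an isolated chain of $m$ unconstrained links.
Then $\Phi_m+c$ is subadditive and $\Phi_m-c$ is superadditive, so
\begin{equation}
|\Phi_m-mp|\le c .
\label{S:cut}
\end{equation}
The entropy per link is at most $\ln2$, so $p$ is continuous in $T\in[0,\infty)$.

\textit{Infinite volume.}
A translation-invariant finite-range quantum spin chain at $T>0$ has a unique Gibbs (KMS) state, which is translation invariant and clustering \cite{Araki}.
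It is also faithful \cite{BR}.
Local expectation values far from the ends of a finite chain therefore converge to their values in this state, and every finite pattern of the $Z_j$ has positive probability.
By ergodicity, almost every snapshot of the infinite chain has partons arbitrarily far to the left and to the right.

\section{Pressure of the confined gas}

\subsection{Proof of Eq.~\eqref{eq:p}}

Take $L$ even, sum over $Z_0$, and let $\rho$ be the Gibbs state with $h=0$ and hopping $t'=t\cosh u$.
This state is invariant under the flip of all $Z_j$, which leaves the $b_j$ unchanged.
We write $\simeq$ for equality up to terms that change sign under the flip.
Such terms have zero expectation in $\rho$.

Our trial state is $V\rho V^\dagger$, with
\begin{equation}
V=\prod_{j\ \text{odd}}\exp\Big(\frac\alpha2Z_jk_j\Big),\qquad \tan\alpha=\frac h{2t},\quad 0<\alpha<\frac\pi2 .
\end{equation}
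The factors are commuting unitaries that conserve $N$.
Factor $j$ rotates spin $j$ by $\alpha$ if $Z_{j-1}\ne Z_{j+1}$, and is the identity otherwise.
For odd $j$ this gives
\begin{equation}
V^\dagger Z_jV\simeq k_j\sin\alpha,\qquad V^\dagger k_jV\simeq k_j\cos\alpha .
\label{S:odd}
\end{equation}

For even $j$ we have $V^\dagger Z_jV=Z_j\simeq0$, and only the factors $j\pm1$ act on $k_j$.
Set $\eta=Z_{j-2}$ and $\eta'=Z_{j+2}$.
These signs commute with every number-conserving operator on the sites $j-1,\dots,j+2$.
In terms of the Jordan--Wigner fermions $f_j$ of the $b_j$,
\begin{equation}
Z_{j-1}k_{j-1}=\eta\,(f_j^\dagger f_{j-1}-\hc),\qquad
Z_{j+1}k_{j+1}=\eta'\,(f_{j+1}^\dagger f_{j+2}-\hc).
\end{equation}
Conjugation of $k_j=f_j^\dagger f_{j+1}+\hc$ therefore amounts to the substitutions
$f_j\to f_j\cos\frac\alpha2+\eta f_{j-1}\sin\frac\alpha2$ and
$f_{j+1}\to f_{j+1}\cos\frac\alpha2+\eta'f_{j+2}\sin\frac\alpha2$, with $\eta,\eta'$ treated as numbers.
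The terms that contain exactly one of $\eta,\eta'$ change sign under the flip.
The operator $f_{j-1}^\dagger f_{j+2}+\hc$ is supported on $n_{j-1}+n_{j+2}=1$, where the Gauss law gives $\eta\eta'=-(-1)^{n_j+n_{j+1}}$.
This is minus the Jordan--Wigner string, so
\begin{equation}
V^\dagger k_jV\simeq k_j\cos^2\frac\alpha2-\tilde k_j\sin^2\frac\alpha2,\qquad
\tilde k_j=b_{j-1}^\dagger b_{j+2}+\hc
\label{S:even}
\end{equation}

To bound $\tilde k_j$, consider the unitary that swaps the occupations of sites $j$ and $j+1$ for every odd $j$.
It preserves $N$ and each odd $k_j$, and it maps each even $k_j$ to $\tilde k_j$.
No unitary lowers the energy of a Gibbs state.
Hence $\sum_{j\,\text{even}}\av{\tilde k_j}_\rho\le\sum_{j\,\text{even}}\av{k_j}_\rho$.
With Eqs.~\eqref{S:odd} and \eqref{S:even}, and translation invariance in the bulk, we obtain
\begin{equation}
\av{V^\dagger KV}_\rho\ge\av K_\rho\cos\alpha,\qquad
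\av{V^\dagger MV}_\rho=\tfrac12\av K_\rho\sin\alpha+o(L).
\end{equation}
The trial state has the same entropy and parton number as $\rho$, and $t\cos\alpha+\frac h2\sin\alpha=t'$.
The Gibbs variational principle now gives
\begin{equation}
T\ln\Tr e^{-\beta H}\ge TS(\rho)+\mu\av N_\rho+t'\av K_\rho+o(L)=Lp_0(t')+o(L).
\end{equation}
This proves Eq.~\eqref{eq:p} for $T>0$, and $T=0$ follows by continuity. \qed

\subsection{Saturation}

Let $\nu_j^\pm$ project on $Z_{j-1}=Z_j=\pm1$, and let $N_\pm=\sum_j\nu_j^\pm$.
Then $N_++N_-=L-N$ and $M=N_+-N_-+(Z_0+Z_L)/2$.
A hop turns a hole of one sign into a hole of the other sign, so a $2\times2$ matrix inequality gives
$k_j\le e^{-u}(\nu_j^++\nu_{j+1}^+)+e^{u}(\nu_j^-+\nu_{j+1}^-)$.
Since $2te^{\mp u}\pm h=\mu_c$, it follows that
\begin{equation}
H\ge-\mu L+(\mu-\mu_c)(L-N)-h .
\end{equation}
The filled chain has energy at most $-\mu L+h$.
For $\mu>\mu_c$, a ground state thus has at most $2h/(\mu-\mu_c)$ holes, and $n=1$.

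\section{Green's function bounds}

\subsection{Proof of Theorem 1}

Let $T>0$, $I=\{x,\dots,x+r-1\}$, and $M_I=\sum_{j\in I}Z_j$.
The operator $O$ flips every link of $I$, so it anticommutes with $M_I$.
Thus $O=e^{-\theta M_I}Oe^{-\theta M_I}$ for every $\theta$.
For $0<y_0\le\beta/2$ we can therefore write
\begin{equation}
\Tr\big(Oe^{-\beta H}\big)=\Tr\big[O\,W(y_0)\,e^{-(\beta-2y_0)H}\,W(y_0)^\dagger\big],\qquad
W(y)=e^{-hyM_I}e^{-yH}.
\label{S:W}
\end{equation}
Differentiation gives $\partial_yW=-A(y)W$, with $A(y)=hM_I+e^{-hyM_I}He^{hyM_I}$.
The conjugation changes only the $k_j$ with $j\in I$:
\begin{equation}
e^{-hyZ_j}k_je^{hyZ_j}=k_j\cosh2hy+k_jZ_j\sinh2hy .
\end{equation}
The last term is anti-Hermitian.
The Hermitian part $H(y)$ of $A(y)$ is therefore the original Hamiltonian with $h\to0$ and $t\to t\cosh2hy$ on the links of $I$.

By the Lie product formula, $W(y_0)$ is the limit $\epsilon\to0$ of an ordered product of $y_0/\epsilon$ factors $e^{-\epsilon H(y)}U(y)$, with unitary $U(y)$.
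Define $F(y)=-T\ln\Tr e^{-\beta H(y)}$ and $F=-T\ln\Tr e^{-\beta H}$.
H\"older's inequality gives $\|W(y_0)\|_{\beta/y_0}\le\exp[-\int_0^{y_0}F(y)\,dy]$.
Applying it again in Eq.~\eqref{S:W} yields
\begin{equation}
\G(r)\le\exp\Big\{-2\int_0^{y_0}[F(y)-F]\,dy\Big\}.
\label{S:GF}
\end{equation}

Put $v=2hy$, and cut both $H$ and $H(y)$ at the two ends of $I$.
The outer pieces coincide and cancel in $F(y)-F$.
The four cuts and two uses of Eq.~\eqref{S:cut} give
\begin{equation}
F(y)-F\ge r\,[p-p_0(t\cosh v)]-6\,(2t\cosh v+|\mu|).
\end{equation}
Choose $2hy_0=\min(u,\beta h)$.
The first term produces $e^{-\kappa r}$ in Eq.~\eqref{S:GF}.
Because $u\le\sinh u=h/2t$, the second term contributes at most
$(6/h)(2t\sinh u+|\mu|u)\le6+3|\mu|/t$ to the exponent.
This proves Eq.~\eqref{eq:upper}, and the limit $T\to0$ can be taken at fixed $L$.

For $T\le2t$ we have $\beta h\ge u$.
Equation~\eqref{eq:p} and the convexity of $p_0$ in $t$ give
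$p-p_0(t\cosh v)\ge2\gamma t\,(\cosh u-\cosh v)$ for $0\le v\le u$.
Integration over $v$ gives Eq.~\eqref{eq:kappa}.

Now let $\mu<\mu_c$.
The function $\kappa(T)$ is continuous on $[0,2t]$, and it is positive for $T>0$ by Eq.~\eqref{eq:kappa}.
At $T=0$ there are two cases.
If $|\mu|<\mu_c$, then $p_0$ is nondecreasing in the hopping and strictly increasing near $t\cosh u$, so Eq.~\eqref{eq:p} gives $\kappa>0$.
If $\mu\le-\mu_c$, then $p_0(t\cosh v)=0$ for $v\le u$, while the empty chain gives $p\ge h$, so $\kappa\ge u$.
Hence $\kappa$ has a positive minimum on $[0,2t]$.

For higher temperatures we use the argument of Ref.~\cite{KomaTasaki}.
Let $D=\sum_j\phi_jn_j$, with $\phi_j=\min\{r,\max\{0,j-x\}\}$.
Then $O=e^{-ar}e^{-aD}Oe^{aD}$ for every $a\ge0$.
The Hermitian part of $e^{aD}He^{-aD}$ is $H-t(\cosh a-1)\sum_{j\in I}k_j$.
The same product formula and H\"older bound give
\begin{equation}
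\G(r)\le\exp\{-r\,[a-\beta t(\cosh a-1)]\}.
\label{S:KT}
\end{equation}
For $T\ge2t$ and $a=1$ the rate exceeds $1/2$.
We may therefore take $\kappa_*=\min\{1/2,\min_{0\le T\le2t}\kappa\}$. \qed

\subsection{Proof of Theorem 2}

The first inequality in Eq.~\eqref{eq:two} follows from Theorem~1, and the last from $\|M\|=L+1$.
For the middle one, cut out the block of links $x-1,\dots,x+r$.
It supports $O$ and contains $m=r+1$ sites.
In $\Tr(Oe^{-\beta H})$, removing hopping terms only discards positive paths, and removing two density terms changes each weight by a factor of at most $e^{2\beta|\mu|}$.
The partition function changes by a factor of at most $e^{2\beta c}$.
Thus $\G(r)$ is at least a positive $r$-independent constant times its value in the isolated block.

In the block, pair each path with its image under the flip of all links.
The field then multiplies the $h=0$ weight of the pair by $\cosh(h\int M\,dy)\ge1$, so it can only increase the numerator.
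Equation~\eqref{S:cut} controls the denominator, and we find
\begin{equation}
\G(r)\ge C\,e^{-\beta[p-p_0(t)]r}\,g_m .
\label{S:lower}
\end{equation}
Here $C>0$ is independent of $r$ and $L$, and $g_m=\av{b_1^\dagger b_m}$ is the end-to-end correlator of $m$ sites at $h=0$.

To evaluate $g_m$, use $b_1^\dagger b_m=-f_1^\dagger f_m(-1)^N$.
Let $\mathsf h$ be the tridiagonal one-particle Hamiltonian.
Its eigenvalues are $\varepsilon_k$, with $k=\pi j/(m+1)$ and $j=1,\dots,m$.
The free-fermion trace gives
\begin{equation}
g_m=\Big[\prod_k\tanh\frac{\beta\varepsilon_k}2\Big]\,\big[(e^{\beta\mathsf h}-1)^{-1}\big]_{m1}.
\end{equation}
Insert the symmetric Matsubara sum $(e^{\beta\varepsilon}-1)^{-1}=-\frac12+T\sum_{\omega\in2\pi T\mathbb Z}(\varepsilon-i\omega)^{-1}$, together with the cofactor formula $[(\mathsf h-z)^{-1}]_{m1}=t^{m-1}/\det(\mathsf h-z)$.
This yields
\begin{equation}
g_m=\frac Tt\Big[\prod_k\frac{t\tanh(\beta\varepsilon_k/2)}{\varepsilon_k}\Big]
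\Big[1+\sum_{\omega\ne0}\prod_k\frac{\varepsilon_k}{\varepsilon_k-i\omega}\Big],
\end{equation}
which extends by continuity to the case where some $\varepsilon_k=0$.
Since $|\varepsilon_k|\le c$, the last sum is bounded in modulus by $\sum_{\omega\ne0}(1+\omega^2/c^2)^{-m/2}$, which tends to zero as $m\to\infty$.
The logarithm of the first product, divided by $m$, is a Riemann sum of a continuous function.
Finally, $\int_0^\pi\ln|\varepsilon_k/t|\,dk=0$ for $|\mu|<2t$.
Hence $-m^{-1}\ln g_m\to1/\xi_0$, with $\xi_0$ as in Eq.~\eqref{eq:xi0}, and Eq.~\eqref{S:lower} proves Eq.~\eqref{eq:two}.

As $T\to0$, linearizing $\varepsilon_k$ at $k_F$ and using $-\int_0^\infty\ln\tanh z\,dz=\pi^2/8$ gives
\begin{equation}
\frac1{\xi_0}=[1+o(1)]\,\frac{\pi T}{4t\sin k_F}.
\label{S:lowT}
\end{equation}
Since $1/\xi_h\ge\kappa_*$, we get $\xi_h/\xi_0\to0$.
As $T\to\infty$, we have $1/\xi_0=\ln(2T/t)+o(1)$.
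Equation~\eqref{S:KT} with $a=\ln(T/t)$ gives $1/\xi_h\ge\ln(T/t)-1/2$.
Together with Eq.~\eqref{eq:two}, this shows $\xi_h/\xi_0\to1$. \qed

For the crossover window, note that $\xi_h<\xi_0/2$ whenever $T\le2t$ and $\gamma(u\coth u-1)>2/\xi_0$.
Likewise, $\xi_h>\xi_0/2$ whenever $T/\xi_0>h$, and $T/\xi_0$ increases with $T$.
Inserting Eq.~\eqref{S:lowT}, $\gamma\to(\sin k_F)/\pi$, and $u\coth u-1=[1+o(1)]h^2/12t^2$ gives Eq.~\eqref{eq:Tpm}.

\section{String and anti-string length distributions}

We prove Theorem~3 for a fixed $s$ and suppress this index where possible.

\subsection{Marked segments}

In the string-length basis \cite{Kebric2021}, a configuration is specified by $Z_0$ and by the lengths of the successive runs of equal links.
A hop transfers one unit of length between adjacent runs with amplitude $-t$, provided that all lengths remain positive.
Each segment therefore keeps its identity under $H$.

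Consider the Hilbert space spanned by configurations in which one segment of type $s$, bounded by two partons, is marked.
Let $H$ carry the mark along, and let $\ZZ_L$ be the trace of $e^{-\beta H}$ on this space.
It equals the ordinary partition function times the mean number of segments of type $s$.
That number is $nL/2+o(L)$, with $n>0$.
Hence $L^{-1}\ln\ZZ_L\to\beta p$.

Let $E_\ell$ project on marked length $\ell$.
The normalized histogram of the finite chain is
\begin{equation}
P^L(\ell)=\Tr\big(E_\ell\,e^{-\beta H}\big)/\ZZ_L .
\end{equation}
It is a ratio of spatial averages of local observables, so it converges to a limit $P(\ell)$.
Faithfulness gives $P(1)>0$.
All segments are almost surely finite, so $\sum_\ell P(\ell)=1$.

Let $H_i$ be the compression of $H$ to marked length at least $i+1$, so that $H_0=H$.
We take $e^{-yH_i}$ to vanish outside this subspace.
Deleting $i$ empty sites from the marked segment is a bijection from this subspace onto the marked space of $L-i$ sites.
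It preserves $N$ and all hopping amplitudes, and it lowers $M$ by $si$.
Therefore
\begin{equation}
H_i\ \text{on $L$ sites}\ \cong\ H-shi\ \text{on $L-i$ sites}.
\label{S:iso}
\end{equation}
With $q_L=e^{\beta sh}\ZZ_{L-1}/\ZZ_L$, this gives
\begin{equation}
\Tr e^{-\beta H_i}/\ZZ_L=q_Lq_{L-1}\cdots q_{L-i+1}\le1 .
\label{S:ratio}
\end{equation}
The inequality holds because the paths of $H_i$ form a subset of those of $H$.

Now split the closed paths with initial marked length $\ell+1$ according to whether the marked length ever equals $1$.
By Eq.~\eqref{S:iso}, those for which it does not have total weight $e^{\beta sh}\ZZ_{L-1}P^{L-1}(\ell)$.
Denote the weight of the others by $\ZZ_LR^L(\ell)\ge0$.
Setting $P^{L-1}(0)=0$, we obtain the exact recursion
\begin{equation}
P^L(\ell+1)=q_LP^{L-1}(\ell)+R^L(\ell),\qquad \ell\ge0 .
\label{S:rec}
\end{equation}

\subsection{First-passage decomposition}

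Let $B_i=-E_iHE_{i+1}$.
This operator is $t$ times a sum of two partial isometries, one for each end of the segment, so $\|B_i\|\le2t$.

Fix $d\ge1$, and consider a closed path that starts at marked length at least $d+1$ and reaches length $1$.
The length changes in unit steps.
Cut the path at its first arrivals at $d,d-1,\dots,1$, and at its last departures from $1,2,\dots,d$.
Before the first arrival at $i$, and after the last departure from $i$, the length is at least $i+1$.
This decomposition is unique, and summing over the pieces gives
\begin{equation}
\ZZ_L\sum_{\ell\ge d}R^L(\ell)=\int_\Delta dy\,dy'\,
\Tr\Big[e^{-y_d'H_d}B_d^\dagger\cdots e^{-y_1'H_1}B_1^\dagger\;e^{-y_0H_0}\;B_1e^{-y_1H_1}\cdots B_de^{-y_dH_d}\Big].
\end{equation}
Here $\Delta$ is the $2d$-dimensional simplex on which $y_i,y_i'\ge0$ and $y_0=\beta-\sum_{i=1}^d(y_i+y_i')\ge0$.
H\"older's inequality and Eq.~\eqref{S:ratio} yield
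\begin{equation}
\sum_{\ell\ge d}R^L(\ell)\le(2t)^{2d}\int_\Delta dy\,dy'\,\prod_{i=1}^d\big(q_L\cdots q_{L-i+1}\big)^{(y_i+y_i')/\beta}
\le\frac{(2\beta t)^{2d}}{(2d)!}.
\label{S:R}
\end{equation}

\subsection{Limit of large systems}

We first show that $q_L\in[0,1]$ converges.
By Eqs.~\eqref{S:rec} and \eqref{S:R}, each limit point $q$ satisfies
\begin{equation}
0\le P(\ell+1)-qP(\ell)\le\frac{(2\beta t)^{2\ell}}{(2\ell)!},\qquad\ell\ge1 .
\end{equation}
If $q<q'$ were two limit points, we would have
\begin{equation}
(q'-q)\,q'^{\,\ell-1}P(1)\le(q'-q)P(\ell)\le\frac{(2\beta t)^{2\ell}}{(2\ell)!}
\end{equation}
for all $\ell$, which fails for large $\ell$.
Thus $q_L\to q$.
The Ces\`aro mean of $\ln q_L$ tends to $\beta sh-\beta p$, so $q=e^{-\beta\sigma}$ with $\sigma=p-sh$.
Since $P(\ell)\ge q^{\ell-1}P(1)$ is summable, $q<1$ and $\sigma>0$.
This proves Eq.~\eqref{eq:rec}.

It follows that $R^L(\ell)\to R(\ell)=P(\ell+1)-qP(\ell)\ge0$, with $\sum_{\ell\ge0}R(\ell)=1-q$.
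Hence $Q=R/(1-q)$ is a probability distribution, and iterating the recursion gives Eq.~\eqref{eq:conv}.

Finally, let $L\to\infty$ in the first inequality of Eq.~\eqref{S:R}, using Fatou's lemma on the left.
The integrand tends to $\exp[-\sigma\sum_ii(y_i+y_i')]$.
Enlarge $\Delta$ by keeping only the upper limit $y_1\le\beta$.
The $y_1$ integral then gives $(1-q)/\sigma$, and each other integral gives $1/(i\sigma)$.
Thus
\begin{equation}
\sum_{\ell\ge d}R(\ell)\le(1-q)\,\frac{(2t/\sigma)^{2d}}{(d!)^2},
\end{equation}
which is Eq.~\eqref{eq:tail} for $d\ge1$. The case $d=0$ is the normalization of $Q$. \qed

\subsection{Mean lengths}

The geometric part has mean $1/(1-e^{-\beta\sigma})\le1+T/\sigma$.
For the quantum part, set $z=2et/\sigma$.
By Stirling's bound, the tail \eqref{eq:tail} is at most $(z/d)^2/2\pi$ for $d>z$, and it is always at most $1$.
Comparing the sum of the tails with an integral gives $\sum_ddQ(d)\le z(1+1/2\pi)<7t/\sigma$.
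With $\sigma_->2h$, this proves the first inequality in Eq.~\eqref{eq:means}.

Segments of type $s$ have density $n/2$ and cover a fraction $(1+s\av{Z_j})/2$ of the links.
Therefore $\av\ell_+-\av\ell_-=2\av{Z_j}/n$.
Convexity of the pressure in $h$, Eq.~\eqref{eq:p}, and convexity of $p_0$ in $t$ give
\begin{equation}
\av{Z_j}\ge\frac{p-p_0(t)}h\ge\frac{2\gamma t(\cosh u-1)}h=\gamma\tanh\frac u2 ,
\end{equation}
which proves the second inequality. \qed

\section{Dynamical bound}

We prove Theorem~4, working at $Z_0=+1$ and fixed $N$.
Let $E_\ell$ now project on length $\ell$ of the chosen meson.
Define $H^{(\ell)}=E_\ell HE_\ell$, and let $\ZZ^{(\ell)}$ be its partition function on the range of $E_\ell$.
The difference $H-\sum_\ell H^{(\ell)}$ consists of the hops of the two partons of this meson, so its norm is at most $4t$.

Move $\ell-1$ empty sites from inside the meson to the left end of the chain.
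This turns $\ell-1$ negative links into positive links.
It maps $H^{(\ell)}-2h(\ell-1)$ unitarily onto the compression of $H^{(1)}$ to configurations whose first $\ell-1$ sites are empty.
Hence
\begin{equation}
\ZZ^{(\ell)}\le e^{-2\beta h(\ell-1)}\,\ZZ^{(1)} .
\label{S:Zl}
\end{equation}

Under $H^{(1)}$ the meson cannot move, and its two sides decouple.
The initial state is thus the Gibbs state of $H^{(1)}$ conditioned on the position $x$, an event of probability $w_x$.
Its free energy is
\begin{equation}
\av H-TS=-T\ln\big(w_x\ZZ^{(1)}\big).
\label{S:F0}
\end{equation}
If $x$ is drawn from $w$, the state is the unconditioned Gibbs state and the factor $w_x$ is absent.
Energy and entropy are both conserved, so Eq.~\eqref{S:F0} holds at all times.

Let $\rho$ be the state at a later time, and let $\pi_\ell=\Tr(E_\ell\rho)$.
Replacing $\rho$ by $\sum_\ell E_\ell\rho E_\ell$ preserves $\sum_\ell\av{H^{(\ell)}}$ and does not lower the entropy.
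The variational principle in each block then gives
\begin{equation}
\av H-TS\ge-4t-T\sum_\ell\pi_\ell\ln\ZZ^{(\ell)}+T\sum_\ell\pi_\ell\ln\pi_\ell .
\label{S:F1}
\end{equation}
Among distributions on the positive integers with mean $\bar\ell$, the geometric one has the largest entropy, which is at most $\ln(e\bar\ell)$.
Combining Eqs.~\eqref{S:Zl}--\eqref{S:F1} proves Eq.~\eqref{eq:quench}.
The explicit bound on $\bar\ell$ follows from $T\ln(e\bar\ell)\le h\bar\ell+T\ln(T/h)$. \qed

\end{document}
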